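\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}

\begin{document}
\title{The limit shapes of BBM in an ergodic environment}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study binary branching Brownian motion (BBM) in $\R^d$ whose branching and killing rates are bounded, stationary and ergodic functions of space. In the supercritical case we prove that, on survival, the particle cloud divided by $t$ converges to a deterministic convex body. For $d\ge2$ we then determine exactly which bodies occur. If killing is allowed, every centrally symmetric convex body does. Without killing there is an obstruction, and we give a necessary and sufficient geometric condition. For example, a symmetric polytope occurs if and only if the ratio of its circumradius to its inradius is less than $\sqrt2$, and an ellipsoid occurs if and only if this ratio is less than $2$. The proof identifies all the effective Hamiltonians of the viscous Hamilton--Jacobi equation with a bounded stationary ergodic potential.
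\end{abstract}

\section{Introduction}

\subsection{Main results}
A branching Brownian motion (BBM) with constant branching rate fills out a Euclidean ball whose radius grows linearly in time \cite{Big}. Addario-Berry, Arellano Arias and Lin \cite{AAL} proved that when the rate is a H\"older continuous periodic function of position, the ball is replaced by a convex body determined by a family of eigenvalue problems. This raises two questions. Is there a limit shape when the environment is random? And which bodies can a heterogeneous environment produce? We answer both for bounded stationary ergodic environments.

Let $(\Omega,\mathcal F,\sP)$ be a probability space with a jointly measurable, measure-preserving and ergodic action $(\mathsf T_x)_{x\in\R^d}$, and write $\sE$ for its expectation. A function $f(x)=f(x,\omega)$ is \emph{stationary} if $f(x,\omega)=f_0(\mathsf T_x\omega)$ for some measurable $f_0$. An \emph{environment} is a pair $(g,k)$ of stationary functions with values in a bounded interval $[0,M]$. We call it \emph{pure branching} if $k\equiv0$ and $\sE g(0)>0$.

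Given $\omega$, particles move as independent Brownian motions. A particle at $x$ splits in two at rate $g(x)$, and dies without offspring at rate $k(x)$. We write $\cN_t$ for the set of particles alive at time $t$, $X_t(u)$ for the position of $u\in\cN_t$, and $\cX_t=\{X_t(u):u\in\cN_t\}$. The law of the process started from one particle at $x$ is $\mathbf P_x$. The process \emph{survives} if $\cN_t\ne\emptyset$ for all $t$.

The expected density of particles $m_t(x,y)$ depends only on the potential $V=g-k$. We show in Proposition~\ref{p:profile} that for every bounded stationary $V$ the \emph{growth profile}
\[
\Lambda(v)=\Lambda_V(v):=\lim_{t\to\infty}\frac1t\log m_t(0,tv),\qquad v\in\R^d,
\]
exists almost surely and is a deterministic, even, concave function. In a pure branching environment $\Lambda(0)>0$.

\begin{theorem}\label{t:shape}
Let $(g,k)$ be an environment with $\Lambda(0)>0$, and let $\cW=\{v:\Lambda(v)\ge0\}$. For $\sP$-almost every $\omega$ and every $x\in\R^d$, the process survives with positive $\mathbf P_x$-probability, and almost surely on survival, $t^{-1}\cX_t\to\cW$ in the Hausdorff distance as $t\to\infty$.
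\end{theorem}

We call $\cW$ the \emph{limit shape} of the environment. A uniformly random translate of a periodic function is stationary, and translating the environment amounts to moving the initial particle. So Theorem~\ref{t:shape} covers all bounded measurable periodic rates, including the continuous rates for which it was conjectured in \cite{AAL}.

Our main result is the classification of limit shapes. By a \emph{convex body} we mean a compact convex set $K$ with $0\in\operatorname{int}K$. For $x\in\partial K$, let
\[
N(x):=\{\nu\in\R^d:\ \nu\cdot x=1\text{ and }\nu\cdot y\le1\text{ for all }y\in K\}.
\]
These are the outer normals at $x$, scaled so that $1/|\nu|$ is the distance from the origin to the corresponding supporting hyperplane.

\begin{theorem}\label{t:main}
Let $d\ge2$ and let $K\subset\R^d$ be a convex body.
\begin{enumerate}[(a)]
\item $K$ is the limit shape of a pure branching environment if and only if there is a function $\mu:\partial K\to(0,\infty)$ such that, for all $x,y\in\partial K$ and $\nu\in N(x)$,
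\begin{gather}
|x|^2\le\mu(x)<\frac2{|\nu|^2},\label{e:crit1}\\
\Bigl(\frac{\mu(y)}{\mu(x)}-1\Bigr)^2+(\nu\cdot y)^2\le1.\label{e:crit2}
\end{gather}
\item $K$ is the limit shape of an environment in which killing is allowed if and only if $K=-K$.
\end{enumerate}
In both cases the environment can be chosen mixing, with $k$ constant and with $g$ smooth and bounded away from zero.
\end{theorem}

Condition \eqref{e:crit2} already forces $K=-K$. In the proof, $\mu(x)$ is the radial slope $-\frac{d}{dr}\Lambda(rx)|_{r=1}$ of the growth profile at the front. The criterion is easy to apply. Let $r(K)$ and $R(K)$ be the smallest and largest values of $|x|$ on $\partial K$, and call $K$ \emph{attainable} if it is the limit shape of a pure branching environment.

\begin{corollary}\label{c:geom}
Let $d\ge2$ and let $K=-K$ be a convex body.
\begin{enumerate}[(i)]
\item If $R(K)<\sqrt2\,r(K)$, then $K$ is attainable.
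\item If $K$ is attainable, then $R(K)<2r(K)$, and every $x\in\partial K$ makes an angle less than $\pi/4$ with each outer normal at $x$.
\item A polytope $K$ is attainable if and only if $R(K)<\sqrt2\,r(K)$.
\item An ellipsoid $K$ is attainable if and only if $R(K)<2r(K)$.
\end{enumerate}
\end{corollary}

Thus a BBM without killing can grow as a regular hexagon, dodecahedron or icosahedron, but never as a square, a cube or a regular octahedron. However strong the heterogeneity, its fastest direction is less than twice as fast as its slowest. By (iii) and (iv), the constants in (i) and in the bound $R(K)<2r(K)$ are optimal.

\subsection{Connection to F-KPP and Hamilton--Jacobi equations}
By McKean's formula \cite{McK}, multiplicative functionals of the BBM solve the F-KPP equation
\begin{equation}\label{e:fkpp}
\partial_t\phi=\tfrac12\Delta\phi+V\phi-g\phi^2 .
\end{equation}
Its spreading is governed by the convex function
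\begin{equation}\label{e:gamma}
\gamma(p):=\sup_{v\in\R^d}\{p\cdot v+\Lambda(v)\}.
\end{equation}
Proposition~\ref{p:profile} and Laplace's method show that $\gamma(p)=\lim_{t\to\infty}t^{-1}S(t,0)$, where $S$ is the Hopf--Cole solution of
\begin{equation}\label{e:hj}
\partial_tS=\tfrac12\Delta S+\tfrac12|\nabla S|^2+V,\qquad S(0,x)=p\cdot x.
\end{equation}
So $\gamma$ is the effective Hamiltonian of \eqref{e:hj}; see \cite{KRV,LS}. For a periodic branching rate, $\gamma(\lambda e)$ is the principal eigenvalue used in \cite{AAL}, and the front speed $c^*(e)=\inf_{\lambda>0}\gamma(\lambda e)/\lambda$ is the support function of $\cW$. The restrictions in Theorem~\ref{t:main}(a) therefore apply to the spreading set of Freidlin and G\"artner \cite{GF}.

We deduce Theorem~\ref{t:main} from the following description of all growth profiles, or equivalently of all effective Hamiltonians of \eqref{e:hj}.

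\begin{theorem}\label{t:profiles}
Let $d\ge2$. For a function $\Lambda:\R^d\to\R$ the following are equivalent.
\begin{enumerate}[(a)]
\item $\Lambda=\Lambda_V$ for a bounded stationary ergodic potential $V$.
\item $\Lambda$ is even and concave, $\Lambda(v)+\frac12|v|^2$ is bounded, and $s\mapsto\Lambda(\sqrt s\,v)$ is convex on $(0,\infty)$ for every $v$.
\item $\Lambda(v)=\inf_p\{\gamma(p)-p\cdot v\}$, where for some $b\in\R$ and some nonempty bounded set $\mathcal S\subset\R\times\{|\xi|\le1\}$,
\begin{equation}\label{e:parab}
\gamma(p)=\max\Bigl\{b+\tfrac12|p|^2,\ \sup_{(a,\xi)\in\mathcal S}\bigl(a+\tfrac12(p\cdot\xi)^2\bigr)\Bigr\}.
\end{equation}
\end{enumerate}
If these hold and $b_0<\inf_v(\Lambda(v)+\frac12|v|^2)$, then $V$ can be chosen mixing, smooth with bounded derivatives, and such that $b_0\le V\le\Lambda(0)$.
\end{theorem}

\subsection{Proof overview, main ideas and challenges}
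For Theorem~\ref{t:shape}, the upper bound is a first moment estimate. For the lower bound we follow the embedded branching process strategy of \cite{AAL}. In a random environment its survival probability is not uniform in the starting point, so the cutoff argument of \cite{AAL} is unavailable. We replace it with a zero--one law, proved by comparing stationary solutions of \eqref{e:fkpp}.

Condition (b) of Theorem~\ref{t:profiles} says that $\Lambda$ is concave in the velocity but convex in the \emph{square} of the speed. This comes from reversibility. The decay of $m_t$ is described by exponential weights in the sense of Agmon \cite{Ag} and Davies \cite{Da}. The condition defining a weight is quadratic in its gradient, so weights can be combined with coefficients whose squares sum to one.

It follows that along each ray $\Lambda$ is a supremum of parabolas $r\xi\mapsto a-r^2/2$ with $|\xi|\le1$. Such a parabola is the growth rate along a wide road on which $V=a$, and which zigzags so that a unit of length produces the displacement $\xi$. The main difficulty is to place roads of infinitely many types in one environment so that no combination of them exceeds the prescribed profile by any positive amount. We build the roads out of bounded blocks. Each block carries a map that is almost $1$-Lipschitz, is the identity outside the block, and flattens the zigzag onto its axis. These maps give subsolutions for every slope $p$ at once, and they patch together without error.

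Finally, at a point of $\partial\cW$ the profile lies above a parabola and below a tangent plane. Comparing the parabola at one point with the plane at another gives \eqref{e:crit2}.

\subsection{Literature review and related results}
Arellano Arias \cite{Ar} extended the theorem of \cite{AAL} to periodic branching diffusions and showed that the periodic shape has a $C^2$ boundary with positive curvature; see also Shabani \cite{Sh}. He conjectured a shape theorem on survival in the presence of killing. Theorem~\ref{t:shape} includes this for Brownian particles with binary branching and bounded killing rates.

For branching random walks in i.i.d.\ environments, Comets and Popov \cite{CP1,CP2} proved shape theorems and gave examples with flat faces and corners. Homogenization of \eqref{e:hj} and spreading for \eqref{e:fkpp} in random media are treated in \cite{AT,KRV,LS,Zl}, and the large deviations of Brownian motion in a Poissonian potential in \cite{Sz}. In view of these works the existence of $\Lambda$ is not new, and the form of Theorem~\ref{t:shape} is the expected one. We include short proofs that require no regularity, positivity or mixing.

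The model for Theorem~\ref{t:main} is the theorem of H\"aggstr\"om and Meester \cite{HM} that every symmetric convex body is the limit shape of a stationary first passage percolation. We borrow from it the idea of sparse roads at many scales, which also appears in \cite{AB}. Inverse problems for periodic effective Hamiltonians were posed in \cite{LTY}. Prescribed shapes or speeds were constructed for first-order front propagation in \cite{JTY} and for bistable equations in \cite{DG}. For F-KPP equations, Liang, Lin and Matano \cite{LLM} computed limiting shapes in stratified planar media. We know of no earlier classification of the shapes of BBM or F-KPP fronts in random media.

The convexity in Theorem~\ref{t:profiles}(b) is implicit in the variational formulas of Schroeder \cite{Sc} and Nadin \cite{Na} for periodic potentials, and of Rue\ss{} \cite{Ru} for ergodic potentials under additional hypotheses. Our direct proof builds weights from a ratio of two positive supersolutions, as in \cite{DFP}. The environments we construct have long-range correlations, and we do not determine which shapes occur under a finite range of dependence.

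\subsection{Structure of the paper}
Section~\ref{s:pre} constructs the growth profile, and Section~\ref{s:shape} proves Theorem~\ref{t:shape}. Section~\ref{s:constraint} proves the implications (a)$\Rightarrow$(b)$\Leftrightarrow$(c) of Theorem~\ref{t:profiles}, and Section~\ref{s:build} proves (b)$\Rightarrow$(a). Theorem~\ref{t:main} is proved in Section~\ref{s:main} and Corollary~\ref{c:geom} in Appendix~\ref{s:app}.

\section{Prerequisites}\label{s:pre}
Under $\mathbb P_x$, the process $(B_t)$ is a Brownian motion started at $x$. We write $B(x,r)$ for an open ball and $|A|$ for the Lebesgue measure of a set. Positive constants $c,C$ may change from line to line. In this section $V$ is stationary and $|V|\le M$.

\subsection{The first moment kernel}
Let $m_t^0$ be the Brownian transition density. Let $m_t(x,y)$ be $m_t^0(x,y)$ times the expectation of $\exp\int_0^tV(B_s)\,ds$ for the Brownian bridge from $x$ to $y$. This is the continuous, symmetric kernel of the semigroup generated by $\frac12\Delta+V$; see \cite[Chapter 1]{Sz}. By the many-to-one lemma, $\int_Am_t(x,y)\,dy$ is the expected number of particles in $A$ at time $t$ under $\mathbf P_x$. Clearly
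\begin{equation}\label{e:gauss}
e^{-Mt}m_t^0\le m_t\le e^{Mt}m_t^0.
\end{equation}

\begin{lemma}\label{l:harnack}
For $0<s<t$ and all $x,x',y,y'\in\R^d$,
\[
m_{t+2s}(x',y')\ge2^{-d}\exp\Bigl(-6Ms-\frac{|x-x'|^2+|y-y'|^2}{2s}\Bigr)m_t(x,y).
\]
\end{lemma}
\begin{proof}
Since $|x'-z|^2\le2|x-x'|^2+2|x-z|^2$, \eqref{e:gauss} gives
\[
m_{2s}(x',z)\ge2^{-d/2}e^{-3Ms-|x-x'|^2/2s}\,m_s(x,z).
\]
Integrate against $m_{t-s}(z,y)$, and then repeat the argument in the second variable.
\end{proof}

Define
\[
q_t(x,y):=\inf_{x'\in B(x,1)}\int_{B(y,1)}m_t(x',y')\,dy'.
\]
The semigroup property and \eqref{e:gauss} give
\begin{gather}
q_{t+s}(x,z)\ge q_t(x,y)\,q_s(y,z),\label{e:super}\\
|\log q_t(x,y)|\le C(d,M,L)\,t\qquad\text{if }t\ge1\text{ and }|x-y|\le Lt.\label{e:crude}
\end{gather}

\subsection{The growth profile}
\begin{proposition}\label{p:profile}
There is a deterministic, even, concave function $\Lambda$ such that, $\sP$-almost surely,
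\begin{equation}\label{e:lu}
t^{-1}\log m_t(x,tv)\to\Lambda(v)\quad\text{as }t\to\infty,\text{ locally uniformly in }(x,v).
\end{equation}
For each $v$, $t^{-1}\log q_t(0,tv)\to\Lambda(v)$ in $L^1(\sP)$. Moreover, for all $v$ and all $T\ge1$,
\begin{equation}\label{e:bounds}
\sE V(0)\le\Lambda(v)+\tfrac12|v|^2\le M\qquad\text{and}\qquad\Lambda(v)\ge T^{-1}\sE\log q_T(0,Tv).
\end{equation}
\end{proposition}
\begin{proof}
Fix $v$. By \eqref{e:super}, \eqref{e:crude} and Kingman's theorem, $n^{-1}\log q_n(0,nv)$ converges almost surely along the integers. For any $z$ and $n\ge2$, Lemma~\ref{l:harnack} gives
\[
m_{n+2}(z,z+(n+2)v)\ge c\,q_n(0,nv),\qquad q_{n+2}(0,(n+2)v)\ge c\,m_n(z,z+nv),
\]
with $c$ independent of $n$. Hence $n^{-1}\log m_n(z,z+nv)$ has the same limit for every $z$. The limit is thus translation invariant, and by ergodicity it is a constant $\Lambda(v)$.

Let $|v|,|v'|\le L$ with $|v-v'|\le\epsilon<1/4$, and let $x$ lie in a bounded set. For large $t$, choose integers $n_\pm$ with $\epsilon t\le\pm(n_\pm-t)\le2\epsilon t$. Lemma~\ref{l:harnack} gives
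\[
\log m_{n_-}(0,n_-v')-C_L\epsilon t\le\log m_t(x,tv)\le\log m_{n_+}(0,n_+v')+C_L\epsilon t.
\]
So $\Lambda$ is locally Lipschitz, and letting $v'$ range over $\mathbb Q^d$ proves \eqref{e:lu}. It follows that $t^{-1}\log q_t(0,tv)\to\Lambda(v)$ almost surely, and in $L^1$ by \eqref{e:crude}.

Taking expected logarithms in \eqref{e:super} and using stationarity gives concavity and the second statement in \eqref{e:bounds}. Evenness follows from $\sE\log m_t(0,tv)=\sE\log m_t(tv,0)=\sE\log m_t(0,-tv)$. By Jensen's inequality for the bridge, $\sE\log m_t(0,tv)\ge\log m_t^0(0,tv)+t\,\sE V(0)$. Together with \eqref{e:gauss}, this gives the first statement in \eqref{e:bounds}.
\end{proof}

In particular $\Lambda\le\Lambda(0)$. If $\Lambda(0)>0$, then $\cW$ is a symmetric convex body with interior $\{\Lambda>0\}$.

\subsection{Interpolation}
The following is a version of the interpolation lemma of \cite{AAL}.

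\begin{lemma}\label{l:interp}
Fix $\omega$, $x$, and $T,\epsilon>0$. Then $\mathbf P_x$-almost surely, for all large integers $n$, no ancestral line oscillates by more than $\epsilon n$ during $[n,n+T]$.
\end{lemma}
\begin{proof}
Suppressing the killing only adds particles, and then every line continues up to time $n+T$. By the many-to-one lemma, the expected number of offending lines is at most $e^{M(n+T)}\mathbb P_0[\sup_{s\le T}|B_s|>\epsilon n/2]$. This is summable in $n$.
\end{proof}

\section{The shape theorem}\label{s:shape}
Assume that $\Lambda(0)>0$. Then for almost every $\omega$ the set $\{g>0\}$ has positive Lebesgue measure, since otherwise $m_t\le m_t^0$. Fix $v$ with $\Lambda(v)>0$, and let $\cA$ be the event that the process survives and $\dist(tv,\cX_t)=o(t)$ as $t\to\infty$. Put
\[
h(x):=\mathbf P_x[\cA],\qquad\bar h(x):=\mathbf P_x[\text{survival}].
\]
Both events are invariant under translation of the process. Hence $h\le\bar h$ are stationary functions.

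\subsection{The embedded branching process}
\begin{lemma}\label{l:pos}
Almost surely, $h(x)>0$ for every $x$.
\end{lemma}
\begin{proof}
For an integer $T\ge1$ let $q^{(j)}=q_T(jTv,(j+1)Tv)$. By Birkhoff's theorem, $n^{-1}\sum_{j<n}\log q^{(j)}$ converges almost surely to a conditional expectation $Y_T$ of $\log q_T(0,Tv)$. By Proposition~\ref{p:profile}, $Y_T/T\to\Lambda(v)$ in $L^1$. So for almost every $\omega$ we can fix $T$ with $Y_T>\log2$. Then $z_j:=\prod_{i<j}(q^{(i)}/2)$ satisfies $\sum_j1/z_j<\infty$.

Let $Z_j$ be the number of particles in $B(jTv,1)$ at time $1+jT$. Given the process up to that time, $Z_{j+1}$ is at least a sum of $Z_j$ independent variables. Their means are at least $q^{(j)}\ge e^{-CT}$. Their second moments are at most $2e^{2MT}$, by comparison with a Yule process. By Chebyshev's inequality, the conditional probability that $Z_{j+1}<q^{(j)}Z_j/2$ is at most $C_T/Z_j$. Therefore
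\[
\mathbf P_x[Z_j\ge Nz_j\text{ for all }j\mid Z_0\ge N]\ge1-\frac{C_T}N\sum_j\frac1{z_j},
\]
which is positive for large $N$. Also $\mathbf P_x[Z_0\ge N]>0$, because from any position a particle has a positive chance of branching in any interval of time. If $Z_j>0$ for all $j$, then $\cA$ holds almost surely by Lemma~\ref{l:interp}.
\end{proof}

\subsection{A zero--one law}
\begin{lemma}\label{l:01}
Almost surely, $h(x)=\bar h(x)$ for every $x$.
\end{lemma}
\begin{proof}
For bounded stationary $f$, let
\[
Q_f\psi(x):=\mathbb E_x\Bigl[\psi(B_1)\exp\int_0^1(V-gf)(B_s)\,ds\Bigr].
\]
This operator has a strictly positive symmetric kernel. By stationarity, $\sE[\psi_1Q_f\psi_2]=\sE[\psi_2Q_f\psi_1]$ for bounded stationary $\psi_1,\psi_2$. Here and below, functions inside $\sE$ are evaluated at the origin.

Let $\phi(t,x)=1-\mathbf E_x\prod_{u\in\cN_t}(1-h(X_t(u)))$. Conditioning on the first branching or death shows that $\phi$ is a mild solution of \eqref{e:fkpp} with $\phi(0,\cdot)=h$. The event $\cA$ occurs whenever it occurs for the descendants of one particle of $\cN_t$, so $\phi(t,\cdot)\le h$. The Feynman--Kac formula with potential $V-g\phi$ now gives $h\ge\phi(1,\cdot)\ge Q_hh$. For $\bar h$ the same argument holds with equalities, so $\bar h=Q_{\bar h}\bar h$. Hence
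\[
\sE[\bar hh]\ge\sE[\bar h\,Q_hh]\ge\sE[\bar h\,Q_{\bar h}h]=\sE[h\,Q_{\bar h}\bar h]=\sE[\bar hh],
\]
and equality holds throughout.

Since $h>0$, equality in the second step forces $g(\bar h-h)=0$ almost everywhere. Equality in both steps gives $h=Q_{\bar h}h$, and so $\bar h-h=Q_{\bar h}(\bar h-h)$, almost everywhere. The nonnegative function $\bar h-h$ is therefore either almost everywhere zero or almost everywhere positive. It vanishes almost everywhere on $\{g>0\}$, so it is almost everywhere zero. Finally, $h\ge Q_hh=Q_{\bar h}\bar h=\bar h$ at every point.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:shape}]
Fix $\epsilon>0$. The supremum of $\Lambda$ outside $\cW+B(0,\epsilon)$ is negative. By \eqref{e:lu}, and by \eqref{e:gauss} for large velocities, the expected number of particles outside $n(\cW+B(0,\epsilon))$ at time $n$ decays exponentially in $n$. The Borel--Cantelli lemma and Lemma~\ref{l:interp} give $t^{-1}\cX_t\subset\cW+B(0,2\epsilon)$ for all large $t$, almost surely.

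Conversely, by Lemmas~\ref{l:pos} and~\ref{l:01} survival has positive probability, and almost surely on survival $\dist(v,t^{-1}\cX_t)\to0$ for every rational $v\in\operatorname{int}\cW$. Finitely many such $v$ form an $\epsilon$-net of $\cW$.
\end{proof}

\section{The constraint on the growth profile}\label{s:constraint}
In Sections~\ref{ss:weights} and~\ref{ss:convex}, $V$ is a bounded stationary potential and $\omega$ is fixed so that \eqref{e:lu} holds.

\subsection{Exponential weights}\label{ss:weights}
For $\mu\in\R$, we call a Lipschitz function $\beta:\R^d\to\R$ a \emph{$\mu$-weight} if
\begin{equation}\label{e:weight}
\int\bigl(V+\tfrac12|\nabla\beta|^2-\mu\bigr)f^2\le\frac12\int|\nabla f|^2\qquad\text{for all }f\in H^1(\R^d).
\end{equation}
It suffices to check this for $f\in C_c^\infty$. A family $(\beta_t)_{t\ge1}$ of weights is \emph{uniform} if their Lipschitz constants are bounded. Its \emph{slope along $v$} is $\liminf_{t\to\infty}t^{-1}(\beta_t(tv)-\beta_t(0))$.

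\begin{lemma}\label{l:davies}
If a uniform family of $\mu$-weights has slope at least $\alpha$ along $v$, then $\Lambda(rv)\le\mu-r\alpha$ for all $r>0$.
\end{lemma}
\begin{proof}
Let $\beta$ be a bounded $\mu$-weight, let $\psi_s=\int_{B(x,1)}m_s(z,\cdot)\,dz$, and let $f_s=e^\beta\psi_s$. Then for $s>0$,
\[
\frac12\frac d{ds}\int f_s^2=\int\Bigl(-\tfrac12|\nabla f_s|^2+\bigl(V+\tfrac12|\nabla\beta|^2\bigr)f_s^2\Bigr)\le\mu\int f_s^2 .
\]
By the Cauchy--Schwarz inequality,
\[
\int_{B(x,1)}\int_{B(y,1)}m_s\le Ce^{\mu s-\beta(y)+\beta(x)},
\]
where $C$ depends only on $d$ and the Lipschitz constant of $\beta$. A truncation of a $\mu$-weight is a $\mu$-weight, so the bound also holds for unbounded $\beta$. Apply it with $\beta=\beta_t$, $x=0$, $y=tv$ and $s=t/r$, and use \eqref{e:lu}.
\end{proof}

The next lemma shows that this bound is sharp.

\begin{lemma}\label{l:dual}
Let $v\ne0$, $\alpha\ge0$ and $\mu>\Lambda(0)$. If $\Lambda(rv)\le\mu-r\alpha$ for all $r>0$, then there is a uniform family of $\mu$-weights with slope at least $\alpha$ along $v$.
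\end{lemma}
\begin{proof}
Let
\[
G_y(x):=\int_0^\infty e^{-\mu s}\int_{B(y,1)}m_s(x,z)\,dz\,ds.
\]
By \eqref{e:lu} and $\mu>\Lambda(0)$, this is a locally bounded, continuous and positive function of $x$. It satisfies $\frac12\Delta G_y+(V-\mu)G_y=-\mathbf 1_{B(y,1)}$ in the sense of distributions, so it lies in $W^{2,q}_{\rm loc}$ for every $q<\infty$. By \eqref{e:gauss}, $G_y\ge c$ on $B(y,1)$ with $c$ independent of $y$. Hence $|\Delta G_y|\le CG_y$. Harnack's inequality and the interior $W^{2,q}$ estimate \cite[Theorems 8.20 and 9.11]{GT} give
\begin{equation}\label{e:grad}
|\nabla\log G_y|\le C\quad\text{on }\R^d,\text{ uniformly in }y.
\end{equation}

Put $\beta_t=\frac12\log(G_{tv}/G_0)$ and $\zeta=\frac12\log(G_{tv}G_0)$. Each function $\varphi=\log G_y$ satisfies $\frac12\Delta\varphi+\frac12|\nabla\varphi|^2+V\le\mu$ almost everywhere. Averaging over $y\in\{0,tv\}$ gives
\[
\tfrac12\Delta\zeta+\tfrac12|\nabla\zeta|^2+\tfrac12|\nabla\beta_t|^2+V\le\mu .
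\]
For $f\in C_c^\infty$, integration by parts shows that $\int(\Delta\zeta+|\nabla\zeta|^2)f^2\ge-\int|\nabla f|^2$. So the $\beta_t$ are $\mu$-weights, and the family is uniform by \eqref{e:grad}.

By the symmetry of $m_s$, we have $\int_{B(0,1)}G_{tv}=\int_{B(tv,1)}G_0$. With \eqref{e:grad} this gives $G_0(tv)\le CG_{tv}(0)$, and therefore
\[
\beta_t(tv)-\beta_t(0)\ge-\log G_{tv}(0)-C.
\]
It remains to bound $G_{tv}(0)$. By \eqref{e:gauss}, the times $s\le\delta t$ contribute at most $Ct\exp((M+|\mu|)\delta t-t|v|^2/(8d\delta))$. We fix $\delta>0$ so small that this is at most $e^{-\alpha t}$ for large $t$. For $s\ge\delta t$ and $z\in B(tv,1)$, \eqref{e:lu} gives $\log m_s(0,z)\le s\Lambda(tv/s)+o(s)$, uniformly as $t\to\infty$. For any $\eta\in(0,1)$, the hypothesis and the bound $\Lambda\le\Lambda(0)$ give
\[
-\mu s+s\Lambda(tv/s)\le-(1-\eta)\alpha t-\eta(\mu-\Lambda(0))s .
\]
The last term absorbs the error $o(s)$. Hence $G_{tv}(0)\le C_\eta e^{-(1-\eta)\alpha t}$ for large $t$. Now let $\eta\downarrow0$.
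\end{proof}

\subsection{Convexity in the squared speed}\label{ss:convex}
Let $r_1,r_2>0$, let $\theta_1,\theta_2>0$ with $\theta_1+\theta_2=1$, and put $r=(\theta_1r_1^2+\theta_2r_2^2)^{1/2}$. The convexity in Theorem~\ref{t:profiles}(b) is the inequality
\begin{equation}\label{e:conv}
\Lambda(rv)\le\theta_1\Lambda(r_1v)+\theta_2\Lambda(r_2v).
\end{equation}
We will use that, by the Cauchy--Schwarz inequality, any two vectors or real numbers $p_1,p_2$ satisfy
\begin{equation}\label{e:cs}
\Bigl|\frac{\theta_1r_1p_1+\theta_2r_2p_2}r\Bigr|^2\le\theta_1|p_1|^2+\theta_2|p_2|^2.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{t:profiles}, (a)$\Rightarrow$(b)]
By Proposition~\ref{p:profile}, only \eqref{e:conv} remains, and we may assume $v\ne0$. Let $\rho\mapsto\mu_i-\rho\alpha_i$ be a supporting line at $r_i$ of the even concave function $\rho\mapsto\Lambda(\rho v)$. Then $\alpha_i\ge0$ and $\mu_i\ge\Lambda(0)$. For $\epsilon>0$, Lemma~\ref{l:dual} provides uniform families $(\beta^i_t)$ of $(\mu_i+\epsilon)$-weights with slope at least $\alpha_i$ along $v$. By \eqref{e:cs} and \eqref{e:weight}, the functions $(\theta_1r_1\beta_t^1+\theta_2r_2\beta_t^2)/r$ form a uniform family of $(\theta_1\mu_1+\theta_2\mu_2+\epsilon)$-weights. Its slope is at least $(\theta_1r_1\alpha_1+\theta_2r_2\alpha_2)/r$. Lemma~\ref{l:davies} gives
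\[
\Lambda(rv)\le\sum_i\theta_i(\mu_i-r_i\alpha_i)+\epsilon=\sum_i\theta_i\Lambda(r_iv)+\epsilon.\qedhere
\]
\end{proof}

\subsection{Tangent parabolas}
\begin{lemma}\label{l:parabola}
Let $\Lambda$ satisfy condition (b) of Theorem~\ref{t:profiles}. Define $\gamma$ by \eqref{e:gamma}, and let $b=\inf_v(\Lambda(v)+\frac12|v|^2)$. For each $v\ne0$ there are $a\in[b,\Lambda(0)]$ and $\sigma\ge|v|$ such that, with $\xi=v/\sigma$,
\[
\Lambda(v)=a-\tfrac12\sigma^2,\qquad\Lambda(r\xi)\ge a-\tfrac12r^2\ \ (r\in\R),\qquad\gamma(p)\ge a+\tfrac12(p\cdot\xi)^2\ \ (p\in\R^d).
\]
Moreover, $\gamma(p)\ge b+\frac12|p|^2$ for all $p$.
\end{lemma}
\begin{proof}
Take a supporting line at $s=1$ of the convex function $s\mapsto\Lambda(\sqrt s\,v)$. Since $\Lambda(\sqrt s\,v)\le C-s|v|^2/2$, its slope is at most $-|v|^2/2$. So we can write it as $a-s\sigma^2/2$ with $\sigma\ge|v|$. This gives the first two statements, by evenness and continuity, and they imply $b\le a\le\Lambda(0)$. The lower bounds on $\gamma$ follow by testing \eqref{e:gamma} with $(p\cdot\xi)\xi$ and with $p$.
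\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:profiles}, (b)$\Leftrightarrow$(c)]
Assume (b). Take $\gamma$ and $b$ as in Lemma~\ref{l:parabola}, and let $\mathcal S$ be the set of pairs $(a,\xi)$ obtained there as $v$ varies. The pair associated with $v$ satisfies $a+\frac12(p\cdot\xi)^2\ge p\cdot v+\Lambda(v)$. Taking the supremum over $v\neq0$ proves \eqref{e:parab}, and $\Lambda$ is recovered from $\gamma$ by convex duality.

Assume (c). Then $\gamma$ is even and $b\le\gamma(p)-\frac12|p|^2\le C$. So $\Lambda$ is even and concave, and $b\le\Lambda(v)+\frac12|v|^2\le C$. Given $p_1,p_2$, let $p=(\theta_1r_1p_1+\theta_2r_2p_2)/r$. Applying \eqref{e:cs} to each term of \eqref{e:parab} gives $\gamma(p)\le\sum_i\theta_i\gamma(p_i)$. Therefore
\[
\Lambda(rv)\le\gamma(p)-r\,p\cdot v\le\sum_i\theta_i\bigl(\gamma(p_i)-p_i\cdot r_iv\bigr).
\]
Minimizing over $p_1$ and $p_2$ gives \eqref{e:conv}.
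\end{proof}

\section{An environment with a prescribed growth profile}\label{s:build}
Let $d\ge2$, let $\Lambda$ satisfy condition (b), and define $\gamma$ and $b$ as in Lemma~\ref{l:parabola}. Adding a constant to a potential adds the same constant to its profile. So we may assume that $b_0=0$ and $b>0$, and we look for $V$ with $0\le V\le\Lambda(0)$ and $\Lambda_V=\Lambda$.

\subsection{Collapsing a neighbourhood of a segment}
For a segment $I$, let $I^w=\{x:\dist(x,I)<w\}$, and let $\pi_I$ be the orthogonal projection onto the line containing $I$.

\begin{lemma}\label{l:collapse}
For $w>0$ and $\eta\in(0,1]$, put $W=we^{1/\eta}$. There is a $(1+\eta)$-Lipschitz map $\Psi:\R^d\to\R^d$ that equals $\pi_I$ on $I^w$, equals the identity outside $I^W$, and moves no point by more than $W$.
\end{lemma}
\begin{proof}
Let $\chi(\rho)$ equal $1$ for $\rho\le w$, equal $1-\eta\log(\rho/w)$ for $w\le\rho\le W$, and vanish for $\rho\ge W$. Put
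\[
\Psi(x)=x-\chi(\dist(x,I))\,(x-\pi_Ix).
\]
Where it exists, the derivative of $\Psi$ is the sum of two terms. The first is a convex combination of the identity and an orthogonal projection. The second has norm at most $|x-\pi_Ix|\,\eta/\dist(x,I)\le\eta$. The remaining claims are immediate.
\end{proof}

\subsection{The blocks}
\begin{proposition}\label{p:block}
For every $v\ne0$ and $\epsilon>0$ there are a bounded open set $D$, a time $\tau\ge1$ and a function $U\in C_c^\infty(D)$ with $0\le U\le\Lambda(0)$ such that the following hold.
\begin{enumerate}[(i)]
\item The sets $D+i\tau v$, $i\in\Z$, are disjoint.
\item For every $p\in\R^d$ there is a Lipschitz function $f_p$, vanishing outside $D$, such that $|f_p|\le|p|\diam D$ and
\[
U+\tfrac12|p+\nabla f_p|^2\le\gamma(p)\quad\text{almost everywhere in }\R^d.
\]
\item For every bounded potential $V\ge U$, we have $\log q_\tau(0,\tau v)\ge\tau(\Lambda(v)-\epsilon)$.
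\end{enumerate}
The derivatives of $U$ of each order are bounded independently of $v$ and $\epsilon$.
\end{proposition}
\begin{proof}
Take $a$ and $\sigma$ from Lemma~\ref{l:parabola} and increase $\sigma$ slightly. With $\xi=v/\sigma$ we then have
\begin{equation}\label{e:axi}
0<|\xi|<1,\qquad a-\tfrac12\sigma^2\ge\Lambda(v)-\tfrac\epsilon2,\qquad a+\tfrac12(p\cdot\xi)^2\le\gamma(p)\ \text{ for all }p.
\end{equation}
Set $\Theta=2\Lambda(0)/(1-|\xi|^2)$ and $\eta=\min\{1,b/(8\Theta)\}$. The construction depends on a width $w\ge6$, a length $\ell\ge4W/|\xi|$, where $W=we^{1/\eta}$, and an integer $n\ge1$. These will be chosen large, in that order.

\emph{The zigzag.} Since $d\ge2$, there is $\xi'\perp\xi$ with $|\xi|^2+|\xi'|^2=1$. The curve
\[
\Gamma(s)=s\xi+\dist(s,2\ell\Z)\,\xi',\qquad0\le s\le2n\ell,
\]
has unit speed and stays within distance $\ell$ of its axis $J=[0,2n\ell\xi]$. Its \emph{legs} are the segments
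\[
I_i=\Gamma\bigl([i\ell+W/|\xi|,\ (i+1)\ell-W/|\xi|]\bigr),\qquad0\le i<2n.
\]
Their projections onto $J$ are at distance at least $2W$ from one another, so the sets $I_i^W$ are disjoint. They are contained in $J^{2\ell}$. Put
\[
W'=2\ell e^{1/\eta},\qquad D=J^{W'},\qquad\tau=\frac{2n\ell+2W'/|\xi|}\sigma .
\]
The extent of $D$ in the direction of $v$ is $\tau|v|$, which gives (i).

Let $U$ be $a$ times the convolution of the indicator of $\bigcup_iI_i^{w-1}$ with a fixed mollifier supported in $B(0,1/2)$. Then $0\le U\le a$, $U=a$ on $\bigcup_iI_i^{w-2}$, and $U$ is supported in $\bigcup_iI_i^w$. The bounds on its derivatives are clear.

\emph{Proof of (ii).} On each $I_i^W$, let $\Psi_1$ be the map of Lemma~\ref{l:collapse} for $I_i$ and width $w$, and let $\Psi_1$ be the identity elsewhere. Let $\Psi_2$ be the map of that lemma for $J$ and width $2\ell$. Then $\Phi=\Psi_2\circ\Psi_1$ is $(1+\eta)^2$-Lipschitz and equals the identity outside $D$. It moves no point by more than $W+W'\le\diam D$.

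On $I_i^w$ we have $\Phi=\pi_J\circ\pi_{I_i}$. The cosine of the angle between $I_i$ and $J$ is $|\xi|$, so
\begin{equation}\label{e:flat}
|\nabla(p\cdot\Phi)|=|p\cdot\xi|\quad\text{on }I_i^w.
\end{equation}
Put $\kappa=\min\{1,\Theta/|p|^2\}$ and $f_p(x)=\kappa\,p\cdot(\Phi(x)-x)$. By convexity,
\[
|p+\nabla f_p|^2\le(1-\kappa)|p|^2+\kappa|\nabla(p\cdot\Phi)|^2 .
\]
Outside $\bigcup_iI_i^w$ we have $U=0$. Since $\kappa|p|^2\le\Theta$ and $(1+\eta)^4-1\le15\eta$, there
\[
\tfrac12|p+\nabla f_p|^2\le\tfrac12|p|^2+\tfrac{15}2\eta\Theta\le\tfrac12|p|^2+b\le\gamma(p).
\]
On $I_i^w$ there are two cases. If $\kappa=1$, the required inequality follows from \eqref{e:flat} and \eqref{e:axi}. If $\kappa<1$, then $\kappa|p|^2=\Theta$, and \eqref{e:flat} gives
\[
U+\tfrac12|p+\nabla f_p|^2\le a+\tfrac12|p|^2-\tfrac12\Theta(1-|\xi|^2)\le\tfrac12|p|^2\le\gamma(p).
\]

\emph{Proof of (iii).} Let $\varphi(s)=\Gamma(\sigma s)$ for $\sigma s\le2n\ell$, and $\varphi(s)=sv$ for the remaining $s\le\tau$. This path goes from $0$ to $\tau v$ with speed at most $\sigma$. It spends on the legs the fraction
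\[
\vartheta=\frac{2n(\ell-2W/|\xi|)}{2n\ell+2W'/|\xi|}
\]
of its time. Given $x'\in B(0,1)$, consider the event that $B_\tau\in B(\tau v,1)$ and $|B_s-\varphi(s)-(1-s/\tau)x'|<w-3$ for all $s\le\tau$. On this event $\int_0^\tau V(B_s)\,ds\ge a\vartheta\tau$. By the Cameron--Martin formula, Jensen's inequality and the symmetry $B\mapsto-B$, its $\mathbb P_{x'}$-probability is at least
\[
e^{-\frac12(\sigma+1/\tau)^2\tau}\,\mathbb P_0\Bigl[\sup_{s\le\tau}|B_s|<w-3,\ |B_\tau|<1\Bigr]\ge e^{-\frac12(\sigma+1/\tau)^2\tau}\,c_we^{-C_d\tau/w^2}.
\]
The last step is the standard lower bound by the principal Dirichlet eigenvalue of a ball. Hence
\[
\tau^{-1}\log q_\tau(0,\tau v)\ge a\vartheta-\tfrac12(\sigma+1/\tau)^2-C_dw^{-2}+\tau^{-1}\log c_w .
\]
As $n\to\infty$, we have $\tau\to\infty$ and $\vartheta\to1-2W/(\ell|\xi|)$. Choosing $w$, then $\ell$, then $n$ large makes the right side at least $a-\frac12\sigma^2-\frac\epsilon2$. We conclude by \eqref{e:axi}.
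\end{proof}

\subsection{A Poisson process of roads}
Let $(v_j)_{j\ge1}$ be a sequence in $\mathbb Q^d\setminus\{0\}$ that takes each value infinitely often. Let $(D_j,\tau_j,U_j)$ and $f_{j,p}$ be given by Proposition~\ref{p:block} for $v_j$ and $\epsilon=2^{-j}$. Choose $1\le R_1\le R_2\le\cdots$ with $D_j\subset B(0,R_j)$, and put
\[
\rho_j:=2^{-j}/|B(0,2jR_j)|.
\]
Since $d\ge2$, we can choose integers $N_j\ge2^j$ so large that
\begin{equation}\label{e:N}
\exp\bigl(-\rho_jN_j^{-1}\,|B(0,2^{-j}N_j\tau_j)|\bigr)\le2^{-j}.
\end{equation}

Let $\Pi_j$ be independent Poisson processes on $\R^d$ with intensities $\rho_j/N_j$. Each point $z\in\Pi_j$ proposes a \emph{road}, consisting of blocks of type $j$ at the sites $z+i\tau_jv_j$, $0\le i<N_j$. A block of type $j$ at site $y$ occupies the set $y+D_j$. The proposed sites of type $j$ have intensity $\rho_j$. A proposed block is \emph{kept} unless it meets another proposed block of the same or a higher type. The kept blocks are disjoint.

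The expected number of proposed blocks of type $j$ that meet $B(0,jR_j)$ is at most $2^{-j}$. So almost surely there are no such blocks for large $j$. Consequently every bounded set meets finitely many blocks, and
\begin{equation}\label{e:small}
\text{the largest diameter of a block meeting $B(0,r)$ is $o(r)$ as $r\to\infty$.}
\end{equation}
We define
\[
V(x):=\sum_{\text{kept blocks }(j,y)}U_j(x-y).
\]
This potential is smooth with bounded derivatives, and $0\le V\le\Lambda(0)$. It is a translation-equivariant function of a Poisson process on $\R^d\times\mathbb N$. It is therefore stationary and mixing, and in particular ergodic.

\begin{proof}[Proof of Theorem~\ref{t:profiles}, (b)$\Rightarrow$(a)]
We show that $\Lambda_V=\Lambda$.

\emph{Upper bound.} For $p\in\R^d$, let
\[
\beta(x)=p\cdot x+\sum_{\text{kept blocks }(j,y)}f_{j,p}(x-y).
\]
The kept blocks are disjoint, so Proposition~\ref{p:block}(ii) gives $V+\frac12|\nabla\beta|^2\le\gamma(p)$ almost everywhere. Thus $\beta$ is a $\gamma(p)$-weight. By \eqref{e:small}, $\beta(x)=p\cdot x+o(|x|)$. Lemma~\ref{l:davies} gives $\Lambda_V(v)\le\gamma(p)-p\cdot v$, and minimizing over $p$ gives $\Lambda_V\le\Lambda$.

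\emph{Lower bound.} Fix $v\in\mathbb Q^d\setminus\{0\}$ and $j$ with $v_j=v$. Write $\delta=2^{-j}$, $N=N_j$, $\tau=\tau_j$ and $T=(1+2\delta)N\tau$. Constants $C_v$ below do not depend on $j$.

Let $z$ be the point of $\Pi_j$ closest to the origin. By \eqref{e:N}, $|z|\le\delta N\tau$ with probability at least $1-\delta$. Given $z$, the rest of $\Pi_j$ is a Poisson process of the same intensity outside $B(0,|z|)$, and the other $\Pi_i$ are unaffected. The blocks of the road of $z$ do not meet one another, by Proposition~\ref{p:block}(i). So, given $z$, each of them fails to be kept with probability at most
\[
\sum_{i\ge j}\rho_i|B(0,2R_i)|\le2\delta .
\]
Let $y_i=z+i\tau v$. By \eqref{e:super},
\[
\log q_T(0,Tv)\ge\log q_{\delta N\tau}(0,y_0)+\sum_{i<N}\log q_\tau(y_i,y_{i+1})+\log q_{\delta N\tau}(y_N,Tv).
\]
When $|z|\le\delta N\tau$, the first and last terms are at least $-C_v\delta N\tau$, by \eqref{e:crude}. The $i$th term of the sum is at least $\tau(\Lambda(v)-\delta)$ if the block at $y_i$ is kept, by Proposition~\ref{p:block}(iii), and it is at least $-C_v\tau$ in any case. When $|z|>\delta N\tau$ we use $\log q_T(0,Tv)\ge-C_vT$. Taking expectations and using \eqref{e:bounds},
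\[
\Lambda_V(v)\ge T^{-1}\sE\log q_T(0,Tv)\ge\Lambda(v)-C_v\delta .
\]
Letting $j\to\infty$ along the indices with $v_j=v$ gives $\Lambda_V(v)\ge\Lambda(v)$. By continuity this holds for all $v\in\R^d$.
\end{proof}

\section{The proof of Theorem \ref{t:main}}\label{s:main}
Expanding the square shows that \eqref{e:crit2} is equivalent to
\begin{equation}\label{e:crit3}
\frac{\mu(y)}2+\frac{\mu(x)^2(\nu\cdot y)^2}{2\mu(y)}\le\mu(x).
\end{equation}

\begin{proof}[Necessity]
Limit shapes are symmetric because $\Lambda$ is even, which settles necessity in (b). Now let $K=\cW$ for a pure branching environment. The profile $\Lambda$ satisfies condition (b) of Theorem~\ref{t:profiles} and vanishes on $\partial K$. For $x\in\partial K$, apply Lemma~\ref{l:parabola} with $v=x$ and put $\mu(x)=\sigma^2$. Then $\mu(x)\ge|x|^2$, and
\begin{equation}\label{e:below}
\Lambda(rx)\ge\tfrac12\mu(x)(1-r^2)\qquad\text{for all }r\in\R.
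\end{equation}

Let $\nu\in N(x)$. Since $\Lambda(0)>0$, the normal cone to $\{\Lambda\ge0\}$ at $x$ is generated by the subgradients of $-\Lambda$ at $x$ \cite[Corollary 23.7.1]{Ro}. So there is $\lambda>0$ with $\Lambda(v)\le\lambda(1-\nu\cdot v)$ for all $v$. Comparing this with \eqref{e:below} for $v=rx$ and $r$ near $1$ shows that $\lambda=\mu(x)$. Thus
\begin{equation}\label{e:above}
\Lambda(v)\le\mu(x)(1-\nu\cdot v)\qquad\text{for all }v\in\R^d.
\end{equation}

Take $v=\mu(x)\nu$ in \eqref{e:above}, and use the bound $\Lambda(v)\ge\sE g(0)-\frac12|v|^2$ from \eqref{e:bounds}. This gives
\[
\tfrac12\mu(x)^2|\nu|^2\le\mu(x)-\sE g(0)<\mu(x),
\]
which completes the proof of \eqref{e:crit1}. Next, for $y\in\partial K$, combining \eqref{e:below} at $y$ with \eqref{e:above} gives
\[
\tfrac12\mu(y)(1-r^2)\le\mu(x)(1-r\,\nu\cdot y)\qquad\text{for all }r\in\R.
\]
The choice $r=\mu(x)(\nu\cdot y)/\mu(y)$ yields \eqref{e:crit3}.
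\end{proof}

\begin{proof}[Sufficiency]
Suppose that $\mu$ satisfies \eqref{e:crit2} and $\mu(x)\ge|x|^2$ on $\partial K$. In case (a) this is part of the hypothesis. In case (b) it holds for $\mu\equiv R(K)^2$, because $K=-K$. Letting $y\to x$ in \eqref{e:crit2} shows that $\mu$ is continuous. The set of pairs $(x,\nu)$ with $x\in\partial K$ and $\nu\in N(x)$ is compact, so we can define
\[
b:=\min_{(x,\nu)}\bigl\{\mu(x)-\tfrac12\mu(x)^2|\nu|^2\bigr\}.
\]
In case (a), $b>0$ by \eqref{e:crit1}. Let
\[
\gamma(p)=\max\Bigl\{b+\tfrac12|p|^2,\ \max_{y\in\partial K}\Bigl(\frac{\mu(y)}2+\frac{(p\cdot y)^2}{2\mu(y)}\Bigr)\Bigr\},\qquad\Lambda(v)=\inf_p\{\gamma(p)-p\cdot v\}.
\]
The function $\gamma$ has the form \eqref{e:parab}, since $|y|/\sqrt{\mu(y)}\le1$. Also $\Lambda(v)+\frac12|v|^2\ge b$ and $\Lambda(0)\ge\frac12\max\mu>0$.

We claim that $\{\Lambda\ge0\}=K$. For $y\in\partial K$, the inequality of arithmetic and geometric means gives $\gamma(p)\ge p\cdot y$ for all $p$. So $\Lambda\ge0$ on $\partial K$, and hence on $K$. Conversely, \eqref{e:crit3} and the definition of $b$ give $\gamma(\mu(x)\nu)\le\mu(x)$ for every pair $(x,\nu)$. Hence $\Lambda(v)\le\mu(x)(1-\nu\cdot v)$. Every $v\notin K$ satisfies $\nu\cdot v>1$ for some such pair, and so $\Lambda(v)<0$. This proves the claim.

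By Theorem~\ref{t:profiles}, for any $b_0<b$ there is a smooth mixing potential $V\ge b_0$ with $\Lambda_V=\Lambda$. In case (a), take $b_0=b/2$, $g=V$ and $k=0$. In case (b), take $k=|b_0|+1$ and $g=V+k$. In both cases the limit shape is $K$, by Theorem~\ref{t:shape}.
\end{proof}

\appendix
\section{Polytopes and ellipsoids}\label{s:app}
We prove Corollary~\ref{c:geom}. Write $r=r(K)$ and $R=R(K)$. Every $\nu\in N(x)$ satisfies $|\nu|\le1/r$, with equality when $|x|=r$.

\begin{proof}[Proof of (i), (ii) and (iii)]
For (i), take $\mu\equiv R^2$.

For (ii), let $|x|=r$ and $|y|=R$. Condition \eqref{e:crit2} gives $\mu(y)\le2\mu(x)$, so $R^2\le\mu(y)\le2\mu(x)<4r^2$. At an arbitrary $x\in\partial K$, the cosine of the angle between $x$ and $\nu\in N(x)$ is $1/(|x||\nu|)$. This exceeds $1/\sqrt2$ by \eqref{e:crit1}.

For (iii), suppose that the polytope $K$ is attainable. If $x$ and $y$ lie in a common closed facet, its normal $\nu\in N(x)$ satisfies $\nu\cdot y=1$, and \eqref{e:crit2} gives $\mu(y)=\mu(x)$. Since $\partial K$ is connected, $\mu$ is constant. Then \eqref{e:crit1} gives $R^2\le\mu<2r^2$. The converse is (i).
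\end{proof}

\begin{proof}[Proof of (iv)]
By (ii), it suffices to show that an ellipsoid with $R<2r$ is attainable. The criterion is invariant under dilations. So we may assume that $K$ is the image of the closed unit ball under a symmetric matrix $\Sigma$ with eigenvalues in $[1,R]$, where $R<2$. For unit vectors $e,e'$, put $x=\Sigma e$ and $y=\Sigma e'$. Then $N(x)=\{\Sigma^{-1}e\}$ and $\nu\cdot y=e\cdot e'$. Let
\[
s=s(e,e'):=\sqrt{1-(e\cdot e')^2}.
\]
The matrix $e'\otimes e'-e\otimes e$ has rank at most two, with eigenvalues $\pm s$. So $s$ is its operator norm, and $s$ satisfies the triangle inequality. Define
\[
\mu(\Sigma e):=\max_{|e'|=1}\frac{|\Sigma e'|^2}{1+s(e,e')}.
\]
Then $\mu(x)\ge|x|^2$. The triangle inequality gives $(1+s)^{-1}\le\mu(y)/\mu(x)\le1+s$, which implies \eqref{e:crit2}.

It remains to show that $|\Sigma e'|^2|\Sigma^{-1}e|^2<2(1+s)$. By diagonalizing $\Sigma$ we get $R\Sigma^{-2}+R^{-1}\Sigma^2\le(R+R^{-1})\mathrm{Id}$. Since $0\le\Sigma^2-\mathrm{Id}\le(R^2-1)\mathrm{Id}$, we also have $|\Sigma e'|^2-|\Sigma e|^2\le(R^2-1)s$. Therefore
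\[
2|\Sigma e'||\Sigma^{-1}e|\le R^{-1}|\Sigma e'|^2+R|\Sigma^{-1}e|^2\le R(1+s)+\frac{1-s}R<\frac{5+3s}2,
\]
where the last step uses $1\le R<2$. Finally, $32(1+s)-(5+3s)^2=(1-s)(7+9s)\ge0$.
\end{proof}

\end{document}
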